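\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Small Clifford index: a short proof]{A short proof of the existence of bundles of rank 2 with small Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Clifford index, stable bundle, Mercat's conjecture, K3-surface.}
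\subjclass[2020]{Primary: 14H60; Secondary: 14J28}

\begin{abstract}
We give a short proof of the theorem of Lange and Newstead on stable bundles of rank 2 with 4 sections on curves of maximal Clifford index. The curves lie on K3-surfaces, and one inequality shows that their class splits into effective classes in exactly one way. A dimension count on a Grassmannian then gives both the Clifford index of the curve and the number of sections of the bundle.
\end{abstract}
\maketitle

\section{Introduction}

Farkas and Ortega \cite{fo} found the first counter-examples in rank $2$ to a conjecture of Mercat \cite{m}, using curves on K3-surfaces in $\PP^4$. Lange and Newstead extended the construction in \cite{cl} and obtained its optimal numerical range in \cite{ln}. Our aim is to prove the main theorem of \cite{ln}, in its whole range, by a shorter argument which needs less theory.

\medskip
Let $C$ be a smooth irreducible complex projective curve of genus $g\ge4$. The Clifford index of a vector bundle $E$ of rank $n$ on $C$ is
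$$
\gamma(E):=\frac1n\big(\deg E-2(h^0(E)-n)\big).
$$
Following \cite{cliff}, we write $\Cl_n(C)$ for the least value of $\gamma(E)$ on semistable bundles of rank $n$ with $h^0(E)\ge2n$ and $\deg E\le n(g-1)$. For $n=1$ this is the classical index $\Cl(C)$. It is at most $\left[\frac{g-1}2\right]$, because every curve has a pencil of degree $\left[\frac{g+3}2\right]$ (see \cite[Chapter V]{acgh}). In rank $2$, Mercat's conjecture asserts that $\Cl_2(C)=\Cl(C)$. We prove the following.

\medskip
\noindent{\bf Theorem \ref{thm1}.} \begin{em}Let $g,s$ be integers with $s\ge-2$ and $g\ge2s+14$, and put $d=g-s$. Some curve $C$ of genus $g$ with $\Cl(C)=\left[\frac{g-1}2\right]$ carries a stable bundle $E$ of rank $2$ and degree $d$ with $\gamma(E)=\frac{g-s}2-2$. If $s\ge-1$ or $g$ is odd, then
$$\Cl_2(C)\le\frac{g-s}2-2<\Cl(C).$$\end{em}

For $s\ge-1$ this is \cite[Theorem 3.3]{ln}. The value $s=-2$ costs nothing extra, and for odd $g$ it recovers examples from \cite{fo}. These include the curve of genus $11$ which is needed for the second theorem of \cite{ln}.

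\medskip
\noindent{\bf Theorem \ref{thm2}.} \begin{em}For each integer $\gamma\ge5$ and each $g\in\{2\gamma+1,2\gamma+2\}$, some curve $C$ of genus $g$ has $\Cl(C)=\gamma$ and $\Cl_2(C)=\frac\gamma2+2$.\end{em}

\medskip
We use the same curves as \cite{ln}. They lie on a K3-surface whose Picard group is generated by $C$ and the hyperplane class $H$, and the difficulty is to show that $\Cl(C)$ is maximal. In \cite{ln} one proves that $C$ is ample, classifies the $(-2)$-curves of small degree and the elliptic pencils, and treats three exceptional pairs $(g,s)$ separately. Results of Saint-Donat \cite{sd}, Ciliberto--Pareschi \cite{cp} and Donagi--Morrison \cite{dm} then reduce the problem to bounding a quadratic function on three regions of the Picard lattice. The related examples of \cite{fo2} rest on a similar calculation and the theorem of Green and Lazarsfeld \cite{gl}.

None of these steps or results is used here. We show in a few lines that $C\sim H+(C-H)$ is the only decomposition of $C$ into effective classes (Proposition \ref{prop1}); rational and elliptic curves need no separate treatment. We deduce the value of $\Cl(C)$ directly, by a count of sections which also gives $h^0(E)=4$. Beyond textbook material, the proof of Theorem \ref{thm1} quotes only Knutsen's existence theorem for the surface \cite{k}, which is the starting point of \cite{ln} as well.

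\medskip
Several of the ideas come from earlier work. Lazarsfeld \cite{laz} introduced the bundle used in Proposition \ref{prop2} and related special line bundles on $C$ to reducible members of $|C|$. Auel, Haburcak and Knutsen \cite[Sections 2 and 3]{ahk} control special linear series through the uniqueness of certain decompositions of $C$ into two moving classes. They call this decomposition rigidity and prove it for many lattices of rank $2$. Theirs is the closest result to Proposition \ref{prop1} that we know; the proposition concerns fewer lattices, but covers all effective decompositions. The count of sections is that of Paranjape and Ramanan \cite[Lemma 3.9]{pr}, and the determinant map behind it appears on K3-surfaces in \cite{v}. Shatova \cite{sh} uses endomorphisms to construct filtrations of Lazarsfeld's bundle satisfying inequalities similar to \eqref{eq:factors}. We filter instead by subsheaves having more sections than their rank, so that no Mukai vectors or endomorphisms are required. Finally, the passage from a quadric to a bundle of rank $2$ is known (see \cite{gmn,fo} and \cite[Lemma 3.3]{cl}); we include a proof.

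\medskip
Section \ref{k3} contains the calculation on the surface and section \ref{main} the proofs of the theorems. In section \ref{oq} we record a question which the method leaves unanswered.

\section{Effective divisors on a K3-surface}\label{k3}

We fix integers $g,s,d$ with
\begin{equation}\label{eq:hyp}
s\ge-2,\quad g\ge2s+14,\quad d=g-s.
\end{equation}
Thus $g\ge10$, $12\le d\le g+2$ and $g\le2d-14$. The last inequality gives
$$
d^2-12g\ \ge\ (d-12)^2+24\ =\ \frac{d^2}9+\frac29(2d-27)^2+6.
$$
So the number $\lambda:=\sqrt{d^2-12g}$ satisfies
\begin{equation}\label{eq:lambda}
\lambda>d-12\quad\mbox{and}\quad\lambda>\frac d3\ge4.
\end{equation}

Knutsen's theorem \cite[Theorems 1.1(iv) and 6.1(2)]{k} states that, if $d>0$, $0\le12g<d^2$ and $(d,g)\ne(7,4)$, there is a smooth K3-surface $S\subset\PP^4$, the complete intersection of a quadric $Q$ and a cubic, which contains a smooth irreducible curve $C$ of degree $d$ and genus $g$ and has $\Pic(S)=\ZZ H\oplus\ZZ C$. Here $H$ is the hyperplane class. These conditions hold in our case, and we fix such $S$, $Q$ and $C$. The intersection numbers are
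$$H^2=6,\quad H\cdot C=d,\quad C^2=2g-2.$$

\begin{lem}\label{lem1}
Every effective divisor $D\sim mH+nC$ on $S$ satisfies $D\cdot H\ge|n|\lambda$.
\end{lem}

\begin{proof}
By the triangle inequality we may assume that $D$ is an integral curve, so that $D^2\ge-2$ by adjunction. Since $D\cdot H>0$, we may also assume that $n\ne0$. Then
$$
(D\cdot H)^2=(6m+dn)^2=n^2\lambda^2+6(D^2+2n^2)\ge n^2\lambda^2.
$$
\end{proof}

\begin{prop}\label{prop1}
Suppose that $C\sim D_1+\dots+D_k$, where $k\ge2$ and the $D_i$ are effective and non-zero. Then $k=2$ and, up to order, $D_1\sim C-H$ and $D_2\sim H$.
\end{prop}

\begin{proof}
Write $D_i\sim m_iH+n_iC$. Lemma \ref{lem1} and \eqref{eq:lambda} give
$$\lambda\sum|n_i|\le C\cdot H=d<3\lambda.$$
As $\sum n_i=1$, the integer $\sum|n_i|$ is odd, so it equals $1$. We may therefore suppose that $n_1=1$ and that $D_2,\dots,D_k$ are positive multiples of $H$ in $\Pic(S)$. Then $D_1\sim C-mH$ with $m\ge k-1$. Applying the lemma to $D_1$, we get $d-6m\ge\lambda>d-12$. Hence $m=1$ and $k=2$.
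\end{proof}

\begin{cor}\label{cor1}\
\begin{itemize}
\item[(i)] $h^0(S,C)=g+1$, $h^0(S,H)=5$ and $h^0(S,C-H)=s+4$.
\item[(ii)] The restriction $H^0(\PP^4,\cO(1))\ra H^0(C,H|_C)$ is an isomorphism.
\item[(iii)] The quadric $Q$ is smooth.
\end{itemize}
\end{cor}

\begin{proof}
If $\Gamma$ is an integral curve on $S$, the sequence
$$0\ra\cO_S(-\Gamma)\ra\cO_S\ra\cO_\Gamma\ra0$$
gives $h^0(S,-\Gamma)=h^1(S,-\Gamma)=0$. So $h^0(S,\Gamma)=\frac12\Gamma^2+2$ by Serre duality and Riemann--Roch. This applies to the classes $C$ and $H$. It also applies to $C-H$. Indeed $(C-H)^2=2s+4\ge0$ and $(C-H)\cdot H>0$, so $|C-H|$ is non-empty by Riemann--Roch, and its members are integral because Proposition \ref{prop1} excludes $k=3$. This proves (i).

The vanishing of $h^0(S,H-C)$ and $h^1(S,H-C)$ shows that $H^0(S,H)=H^0(\PP^4,\cO(1))$ restricts isomorphically to $H^0(C,H|_C)$, which is (ii).

A singular quadric in $\PP^4$ is a cone and contains a plane. If $Q$ were singular, this plane would meet the cubic in a curve of degree $3$ on $S$. But by Lemma \ref{lem1} a curve on $S$ either is a multiple of $H$ or has degree at least $\lambda>4$.
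\end{proof}

\section{Proof of the theorems}\label{main}

The following is the lemma of Paranjape and Ramanan \cite[Lemma 3.9]{pr}, stated so that it applies on both $S$ and $C$. For a torsion-free sheaf $G$ of rank $a$ on a smooth variety, $\det G$ denotes the line bundle $(\bigwedge^aG)^{**}$.

\begin{lem}\label{lem2}
Let $G$ be a torsion-free sheaf of rank $a\ge1$ on a smooth projective variety, with $h^0(G)=a+b$ and $b\ge0$. Suppose that $h^0(G')\le\rk G'$ for every subsheaf $G'\subset G$ of rank less than $a$. Then
$$ab+1\le h^0(\det G).$$
\end{lem}

\begin{proof}
By hypothesis, any $a$ linearly independent sections of $G$ generate a subsheaf of rank $a$, so their wedge product is a non-zero section of $\det G$. The projectivised kernel of $\bigwedge^aH^0(G)\ra H^0(\det G)$ is therefore disjoint from the Grassmannian of $a$-dimensional subspaces of $H^0(G)$. This Grassmannian is a projective variety of dimension $ab$, so the kernel has codimension greater than $ab$.
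\end{proof}

\begin{prop}\label{prop2}
The curve $C$ of section \ref{k3} has $\Cl(C)=\left[\frac{g-1}2\right]$.
\end{prop}

\begin{proof}
By Riemann--Roch and Serre duality, $\Cl(C)$ is the minimum of
$$\gamma(A)=g+1-h^0(A)-h^1(A)$$
over the line bundles $A$ with $h^0(A)\ge2$ and $h^1(A)\ge2$. Choose $A$ attaining the minimum. Both $A$ and $K_C\otimes A^{-1}$ are generated, since removing a base point from either would lower $\gamma$. It suffices to prove that
\begin{equation}\label{eq:goal}
h^0(A)+h^1(A)\le\frac g2+2,
\end{equation}
for then the integer $\Cl(C)$ lies between $\frac g2-1$ and $\left[\frac{g-1}2\right]$.

\medskip
As in \cite{laz}, let $F$ be the dual of the kernel of the evaluation map $H^0(A)\otimes\cO_S\ra A$. It is a vector bundle on $S$ with $H^0(F^*)=0$, and dualising gives
$$
0\ra H^0(A)^*\otimes\cO_S\ra F\ra K_C\otimes A^{-1}\ra0.
$$
This sequence is exact on global sections, because $H^1(\cO_S)=0$. So $F$ is generated, and
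$$\rk F=h^0(A),\quad h^0(F)=h^0(A)+h^1(A),\quad\det F=\cO_S(C).$$
Every non-zero torsion-free quotient $N$ of $F$ has $h^0(N)>\rk N$. Otherwise $N$, being generated, would be trivial, contrary to $H^0(F^*)=0$.

Among the subsheaves of $F$ with $h^0>\rk$, choose one of least rank and let $G_1$ be its saturation. If $F/G_1\ne0$, choose $G_2\subset F/G_1$ in the same way, and continue. We obtain a filtration of $F$ whose factors $G_1,\dots,G_k$ are torsion-free and, by minimality of the rank, satisfy the hypothesis of Lemma \ref{lem2}. Put
$$a_i=\rk G_i\ge1,\quad b_i=h^0(G_i)-a_i\ge1,\quad\cO_S(D_i)=\det G_i.$$
Then $C\sim D_1+\dots+D_k$ and
\begin{equation}\label{eq:factors}
2\le h^0(G_i)=a_i+b_i\le a_ib_i+1\le h^0(S,D_i).
\end{equation}
In particular each $D_i$ can be taken to be effective and non-zero.

\medskip
If $k\ge2$, then Proposition \ref{prop1}, Corollary \ref{cor1}(i) and \eqref{eq:hyp} give
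$$
h^0(F)\le\sum h^0(G_i)\le h^0(S,C-H)+h^0(S,H)=s+9\le\frac g2+2.
$$
If $k=1$, then $a_1=h^0(A)$, $b_1=h^1(A)$ and $a_1b_1\le h^0(S,C)-1=g$. Since $(a_1-2)(b_1-2)\ge0$, we get $2(a_1+b_1)\le g+4$. So \eqref{eq:goal} holds in both cases.
\end{proof}

\begin{prop}\label{prop3}
The curve $C$ of section \ref{k3} carries a stable bundle $E$ of rank $2$ with $\det E=H|_C$ and $h^0(E)=4$.
\end{prop}

\begin{proof}
A line bundle $L$ on $C$ with $h^0(L)\ge2$ has either $\deg L\ge g$ or $\deg L\ge\Cl(C)+2$. By Proposition \ref{prop2}, therefore,
\begin{equation}\label{eq:gon}
h^0(L)\ge2\quad\Longrightarrow\quad\deg L\ge\frac g2+1\ge\frac d2.
\end{equation}

Let $V$ be a vector space of dimension $4$. The Grassmannian of $2$-dimensional quotients of $V$ is a smooth quadric in the space $\PP^5$ whose linear forms are $\bigwedge^2V$, and its tangent hyperplanes are given by the decomposable tensors. An indecomposable $\omega\in\bigwedge^2V$ thus cuts out a smooth quadric in $\PP^4$. By Corollary \ref{cor1}(iii), we may identify this quadric with $Q$ by a projective transformation. Let $V\otimes\cO_C\ra E$ be the restriction of the universal quotient to $C\subset Q$. Then $\det E=H|_C$, and by Corollary \ref{cor1}(ii) the kernel of
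$$\textstyle\bigwedge^2V\ra H^0(\det E)$$
is $\CC\omega$. So any two independent elements of $V$ give sections of $E$ whose wedge product is non-zero. It follows that $V$ injects into $H^0(E)$ and that $\dim(V\cap H^0(B))\le1$ for every line subbundle $B\subset E$.

For such a subbundle we have $h^0(E/B)\ge3$. Applying \eqref{eq:gon} to $(E/B)(-p)$ for a point $p\in C$, we find that $\deg(E/B)>\frac d2$. Hence $E$ is stable.

Every subsheaf of $E$ of rank $1$ now has degree less than $\frac d2$, and so has $h^0\le1$ by \eqref{eq:gon}. Lemma \ref{lem2} gives
$$2(h^0(E)-2)+1\le h^0(C,H|_C)=5.$$
Thus $h^0(E)=4$.
\end{proof}

\begin{theorem}\label{thm1}
Let $g,s$ be integers with $s\ge-2$ and $g\ge2s+14$, and put $d=g-s$. Some curve $C$ of genus $g$ with $\Cl(C)=\left[\frac{g-1}2\right]$ carries a stable bundle $E$ of rank $2$ and degree $d$ with $\gamma(E)=\frac{g-s}2-2$. If $s\ge-1$ or $g$ is odd, then
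$$\Cl_2(C)\le\frac{g-s}2-2<\Cl(C).$$
\end{theorem}

\begin{proof}
Take $C$ and $E$ from Propositions \ref{prop2} and \ref{prop3}. Since $h^0(E)=4$ and $\deg E=d\le g+2\le2(g-1)$, we have $\Cl_2(C)\le\gamma(E)=\frac{g-s}2-2$. Moreover
$$\frac{g-s}2-2\le\frac g2-1\le\left[\frac{g-1}2\right].$$
The first inequality is strict if $s\ge-1$, and the second if $g$ is odd.
\end{proof}

\begin{rem}
Proposition \ref{prop1} also finishes the argument of \cite{ln} at once, if one is willing to quote the Green--Lazarsfeld theorem \cite{gl} in the form used in \cite[Section 3]{fo2}. This says that a non-maximal Clifford index is computed by $D|_C$ for some divisor $D$ with $h^0(S,D)\ge2$ and $h^0(S,C-D)\ge2$. By the proposition, $D|_C$ would be $H|_C$ or its Serre dual, and both have $\gamma=d-8\ge\left[\frac{g-1}2\right]$.
\end{rem}

\begin{theorem}\label{thm2}
For each integer $\gamma\ge5$ and each $g\in\{2\gamma+1,2\gamma+2\}$, some curve $C$ of genus $g$ has $\Cl(C)=\gamma$ and $\Cl_2(C)=\frac\gamma2+2$.
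\end{theorem}

\begin{proof}
Put $s=g-\gamma-8$. Then $s\ge\gamma-7\ge-2$ and $2s+14=2g-2\gamma-2\le g$. Theorem \ref{thm1} gives a curve with $\Cl(C)=\gamma$ and $\Cl_2(C)\le\frac\gamma2+2$. As in \cite{ln}, equality follows from the bound
$$\Cl_2(C)\ge\min\left\{\Cl(C),\tfrac12\Cl(C)+2\right\},$$
which holds for every curve of genus at least $4$ \cite[Proposition 3.8]{cliff}.
\end{proof}

\section{A remaining question}\label{oq}

The proof of Theorem \ref{thm2} determines $\Cl_2(C)$ for the curves of section \ref{k3} when $g\ge11$ equals $2s+14$ or $2s+15$. For larger $g$ our argument gives only an upper bound.

\begin{ques}
Suppose that $s\ge-1$ and $g\ge2s+16$. Do the curves of section \ref{k3} satisfy $\Cl_2(C)=\frac{g-s}2-2$?
\end{ques}

A positive answer would realise every element of $\frac12\ZZ$ between $\frac\gamma2+2$ and $\gamma$, the upper end excluded, as $\Cl_2(C)$ for a curve of Clifford index $\gamma\ge6$; compare \cite[Question 4.3]{ln}.

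\end{document}
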